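\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Near Minimax Line Spectral Estimation\\ from a Single Certificate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Tang, Bhaskar and Recht that
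atomic norm soft thresholding estimates a sum of $k$ well separated sinusoids from
$n$ noisy samples with mean-square error $O(\sigma^2k\log(n)/n)$. We turn the noise
itself into a dual certificate by adding one bump at each true frequency. The error
of the estimator is then bounded by the energy of the bumps. The certificate is
constructed in full, at the original separation $4/n$, and every constant can be
checked by hand. The same construction recovers the known guarantees on frequency
localization. It also shows that a suitable regularization parameter reduces
$\log(n)$ to the minimax factor $\log(n/k)$.
\end{abstract}

\section{Introduction}

Extracting a few sinusoids from noisy samples is a basic task in signal processing.
Tang, Bhaskar and Recht~\cite{tbr} proved that, when the frequencies are well
separated, a convex program performs this task almost as accurately as an oracle
that knows them. Their proof passes through five lemmas and relies on delicate
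polynomial constructions from~\cite{cf1,cf2}. How much of this machinery does the
result need? We show that one polynomial is enough, and that it can be built from
scratch in little more than a page.

Let $n=2m+1\ge5$ and $\T=\R/\Z$. The signal is
\begin{equation}\label{signal}
x^\star_j=\sum_{l=1}^k c_l\,e^{i2\pi jf_l},\qquad j=-m,\dots,m,
\end{equation}
with unknown frequencies $f_l\in\T$ and unknown nonzero amplitudes $c_l\in\C$. The
data are $y=x^\star+w$, where the $w_j$ are independent circularly symmetric complex
Gaussians with $\E|w_j|^2=\sigma^2$. Writing $d$ for the distance on $\T$, we assume
throughout that
\begin{equation}\label{sep}
d(f_l,f_{l'})\ge 4/n\qquad\text{for } l\ne l'.
\end{equation}
The estimator $\hat x$ is atomic norm soft thresholding (AST) with parameter $\tau$,
the semidefinite program recalled in Section~\ref{sec:ast}. Our goal is the following
explicit form of \cite[Theorem 1]{tbr}.

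\begin{theorem}\label{main}
Let $\tau=\eta\sigma\sqrt{n\log(n)}$ with $\eta\ge600$. For every signal satisfying
\eqref{signal} and \eqref{sep},
\begin{equation}\label{rate}
\frac1n\norm{\hat x-x^\star}_2^2\le 5\eta^2\sigma^2\,\frac{k\log(n)}{n}
\end{equation}
with probability at least $1-4n^{1-(\eta/400)^2}\ge1-4/n$.
\end{theorem}

The estimator, the separation and the rate are those of~\cite{tbr}. The amplitudes
are arbitrary, and $k$ need not be known. The proof in~\cite{tbr} also takes $\eta$
to be a sufficiently large constant, which it leaves unspecified, and it assumes
$n>256$.

The idea comes from ordinary soft thresholding. For any convex penalty, the denoising
error is at most $\norm{w-\tau q}_2$, where $q$ is \emph{any} subgradient of the
penalty at $x^\star$. We may therefore choose $q$ after seeing the noise. For the
$\ell_1$ norm, one starts from $w/\tau$ and overwrites $k$ entries with the signs of
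the signal. For line spectra, we start from the Fourier transform of $w/\tau$ and add
$k$ bumps of height about $1$ and width about $1/n$. Their energy is $O(k/n)$, so the
squared error is $O(k\tau^2/n)$, which is \eqref{rate}.

The proof never examines the estimated frequencies, but with a few more lines it
yields the localization result \cite[Theorem 2]{tbr}. To state it, let
$N_j=\{f\in\T:d(f,f_j)\le0.16/n\}$ and let $F$ be the complement of $\bigcup_jN_j$.

\begin{theorem}\label{support}
In the setting of Theorem~\ref{main}, let $\hat c_l$ and $\hat f_l$ be the amplitudes
and frequencies of a decomposition of $\hat x$ that achieves its atomic norm. Put
$\varepsilon=C\eta\sigma k\sqrt{\log(n)/n}$ for a suitable numerical constant $C$.
With the probability stated in Theorem~\ref{main}, the following hold for all $j$.
\begin{enumerate}[(i)]
\item $\sum_{\hat f_l\in F}|\hat c_l|\le\varepsilon$.
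\item $n^2\sum_{\hat f_l\in N_j}|\hat c_l|\,d(\hat f_l,f_j)^2\le\varepsilon$.
\item $\bigl|c_j-\sum_{\hat f_l\in N_j}\hat c_l\bigr|\le\varepsilon$.
\item If $|c_j|>\varepsilon$, then $d(\hat f_l,f_j)\le
n^{-1}(|c_j|/\varepsilon-1)^{-1/2}$ for some $l$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:prior} compares our argument with earlier ones and identifies what
we borrow. Section~\ref{sec:ast} defines the estimator, and Section~\ref{sec:minimax}
states a refinement that matches the minimax lower bound. The proofs are in
Section~\ref{sec:proofs}. The entire proof of Theorem~\ref{main} consists of
Sections~\ref{sec:prelim}--\ref{sec:pfmain} and the calculation in
Appendix~\ref{apx:bump}.

\section{Prior Art in Atomic Norm Denoising}\label{sec:prior}

Bhaskar, Tang and Recht~\cite{btr} introduced AST, building on the atomic norms
of~\cite{crpw}. The fast rate was then proved in~\cite{tbr} by studying the difference
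between the true and estimated spectral measures. That proof bounds the error by the
mass of this difference far from the support and by three of its moments near the
support. To control these four quantities it imports two polynomials from Cand\`es and
Fernandez-Granda~\cite{cf1,cf2}, and it returns to their construction to bound their
$L_1$ norms. Boyer, De Castro and Salmon~\cite{bds} adapt the same argument to an
unknown noise level, and Butucea et al.~\cite{bddh} extend the certificate approach to
general dictionaries. Our proof needs no difference measure, no moment bounds and no
second polynomial, and it does not assume that any certificate exists.

Two ingredients come from earlier work. The first is the bound on the denoising error
by the distance from the noise to the scaled subdifferential, which we take from Oymak
and Hassibi~\cite{oh} and reprove in Lemma~\ref{basic}. For the $\ell_1$ and nuclear
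norms, estimating this distance with a subgradient that copies the noise is
standard~\cite{crpw}. The second is the plan of~\cite{cf1} for building a certificate:
use two coefficients per frequency to fix a value and a derivative, then bound the
result near the support and away from it. We carry out this plan on top of the noise,
and we replace the squared Fej\'er kernel and its derivative by $K(t)$ and $tK(t)$,
where $K$ is the transform of the classical Hann window~\cite{harris}. With this choice
a one-line identity, \eqref{identity} below, takes the place of the concavity analysis
in~\cite{cf1}, and the sums over the other frequencies telescope.

A certificate that depends on the noise also appears in the work of Li and
Tang~\cite{lt}. They construct the exact dual optimum of a weighted version of AST. This
gives finer information about the frequencies, but requires conditions on the
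amplitudes. Our certificate does not have to be optimal for anything. Finally,
Ostrovskii~\cite{ost} dispenses with separation by using a different convex estimator,
at the cost of further logarithmic factors.

\section{Denoising using Atomic Norms}\label{sec:ast}

Let $a(f)=(e^{i2\pi jf})_{j=-m}^m\in\C^n$, so that $x^\star=\sum_lc_la(f_l)$. The atomic
norm of $z\in\C^n$ is
\[
\norm{z}_\A=\inf\Bigl\{\sum_l|b_l| \;:\; z=\sum_lb_l\,a(g_l),\ b_l\in\C,\ g_l\in\T\Bigr\},
\]
where the sums are finite. The AST estimate is
\begin{equation}\label{ast}
\hat x=\arg\min_{z\in\C^n}\ \frac12\norm{y-z}_2^2+\tau\norm{z}_\A .
\end{equation}

\begin{remark}
By \cite[Section III.A]{btr}, $\norm{z}_\A$ is the minimum of $(s+M_{11})/2$ over real
$s$ and Hermitian Toeplitz matrices $M$ with
$\bigl(\begin{smallmatrix}M&z\\ z^*&s\end{smallmatrix}\bigr)\succeq0$. Hence \eqref{ast}
is a semidefinite program. This representation plays no part in the error analysis.
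\end{remark}

\section{Can the logarithm be reduced?}\label{sec:minimax}

Over signals satisfying \eqref{sep}, every estimator has worst case expected
mean-square error at least a constant times $\sigma^2k\log(n/4k)/n$
\cite[Theorem 3]{tbr}. The conclusion of~\cite{tbr} asks whether the factor $\log(n)$
in the upper bound can be replaced by $\log(n/k)$. It can, provided that $\tau$ may
depend on $k$, as happens for the Lasso with a finite dictionary~\cite{blt}.

\begin{theorem}\label{sharp}
Let $\tau=\eta\sigma\sqrt{n\log(n/k)}$ with $\eta\ge600$. For every signal satisfying
\eqref{signal} and \eqref{sep},
\[
\frac1n\,\E\norm{\hat x-x^\star}_2^2\le11\eta^2\sigma^2\,\frac{k\log(n/k)}{n}.
\]
Moreover, for $0<\delta<1$, with probability at least $1-\delta$ the error
$\frac1n\norm{\hat x-x^\star}_2^2$ is at most the right-hand side plus
$4\sigma^2\log(1/\delta)/n$.
\end{theorem}

For $k\le n/8$ this matches the lower bound up to a constant. For larger $k$ it matches
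the risk $\sigma^2k/n$ that remains even when the frequencies are known. The proof is in
Appendix~\ref{apx:sharp}.

\section{Proofs of the Theorems}\label{sec:proofs}

\subsection{Preliminaries}\label{sec:prelim}

We use the inner product $\langle u,z\rangle=\sum_ju_j\bar z_j$ and the rescaled
frequency $t=nf$. To a vector $u\in\C^n$ we attach the function
\[
U(t)=\langle u,a(t/n)\rangle=\sum_{j=-m}^mu_je^{-i2\pi jt/n},\qquad t\in\R,
\]
and likewise $P,Q,W,Z$ to $p,q,w,z$. These functions are exactly the trigonometric
polynomials of period $n$ and degree at most $m$. The definition of the atomic norm,
Parseval's identity and Bernstein's inequality~\cite[Chapter X]{zyg} give, respectively,
\begin{equation}\label{facts}
|\langle u,z\rangle|\le\norm{U}_\infty\norm{z}_\A,\qquad
\norm{u}_2^2=\frac1n\int_0^n|U(t)|^2\,dt,\qquad
\norm{U'}_\infty\le\pi\norm{U}_\infty .
\end{equation}

Represent $f_l$ by a point of $[0,1)$ and put $t_l=nf_l$. We call the points $t_l+jn$,
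for $1\le l\le k$ and $j\in\Z$, the \emph{nodes}. By \eqref{sep} and $n\ge5$, distinct
nodes are at least $4$ apart. Let $\rho(t)$ be the smaller of $1$ and the distance from
$t$ to the nearest node.

\subsection{A Dual Certificate Close to the Noise}\label{sec:cert}

\begin{definition}
A \emph{certificate} for $x^\star$ is a vector $q\in\C^n$ such that
$\norm{Q}_\infty\le1$ and $Q(t_l)=c_l/|c_l|$ for all $l$.
\end{definition}

The next result says that any small polynomial can be made into a certificate by a
correction of energy $O(k/n)$.

\begin{proposition}\label{cert}
Let $|v_1|=\dots=|v_k|=1$, and let $u\in\C^n$ satisfy $\norm{U}_\infty\le1/200$. Then
there is $q\in\C^n$ such that
\begin{enumerate}
\item $Q(t_l)=v_l$ and $Q'(t_l)=0$ for all $l$;
\item $|Q(t)|\le1-\rho(t)^2/60$ for all $t$;
\item $\norm{q-u}_2^2\le5k/n$.
\end{enumerate}
\end{proposition}

We build the correction from the Hann kernel
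\[
K(t)=\frac{\sin\pi t}{\pi t(1-t^2)}=\prod_{j\ge2}\Bigl(1-\frac{t^2}{j^2}\Bigr).
\]
It is even and decreases on $[0,2]$, with $K(0)=1$, $K(1)=1/2$ and $K(2)=0$. Since
$\sum_{j\ge2}j^{-2}>1/2$, for $|t|\le1$ we have
$(1+t^2/2)K(t)\le\prod_{j\ge2}(1-t^4/j^4)\le1$. Therefore
\begin{equation}\label{peak}
\frac{t^2}{4}\le\frac{t^2}{2}K(t)\le1-K(t)\qquad(|t|\le1).
\end{equation}
A \emph{bump} is a function
\[
B(t)=(\alpha+\beta t)K(t),\qquad \alpha,\beta\in\C,\quad|\alpha|\le1.2,\quad|\beta|\le0.2 .
\]
We measure its tails against
\[
\phi(t)=\frac1{t^2-1}=\frac12\Bigl(\frac1{t-1}-\frac1{t+1}\Bigr),
\]
which is decreasing and convex for $t>1$. The following bounds come from the formula for
$K$ and the product rule; Appendix~\ref{apx:bump} gives the calculation.

\begin{lemma}\label{bump}
Every bump satisfies
\begin{gather*}
|B(t)|\le0.8\quad(|t|\ge1),\qquad |B(t)|\le0.3\,\phi(t)\quad(|t|\ge2),\\
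|B'(t)|\le0.7\,\phi(t)\quad\text{and}\quad|B''(t)|\le3.2\,\phi(t)\quad(|t|\ge3).
\end{gather*}
Also $\int_\R|B|\le4.8$, and $\widehat B(\xi)=\int_\R B(t)e^{-i2\pi\xi t}\,dt$ vanishes
for $|\xi|>1/2$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{cert}]
Given bumps $B_l(t)=(\alpha_l+\beta_lt)K(t)$, place one at each node and set
\[
Q(t)=U(t)+\sum_{l=1}^k\sum_{j\in\Z}B_l(t-t_l-jn).
\]
By Lemma~\ref{bump}, the inner sum and its first two derivatives converge locally
uniformly. This sum has period $n$, and its $r$th Fourier coefficient has modulus
$|\widehat B_l(r/n)|/n$, which is zero for $|r|>m$. So $Q$ is the polynomial of some
$q\in\C^n$.

\emph{Interpolation.} For $|s|\le1$, let $R_l(s)=Q(t_l+s)-B_l(s)$ be the contribution of
$U$ and of the nodes other than $t_l$. The $j$th nodes to the right and to the left of
$t_l$ lie at distances at least $4j-s$ and $4j+s$ from $t_l+s$. These distances are at
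least $3$, and by convexity
\[
\sum_{j\ge1}\bigl(\phi(4j-s)+\phi(4j+s)\bigr)\le\phi(3)+\phi(5)+\phi(7)+\dots=\frac14 .
\]
Hence, for any choice of bumps, Lemma~\ref{bump} and Bernstein's inequality give on
$[-1,1]$
\begin{equation}\label{rest}
|R_l|\le\frac{0.3}4+\frac1{200}=0.08,\qquad
|R_l'|\le\frac{0.7}4+\frac\pi{200}<0.2,\qquad
|R_l''|\le\frac{3.2}4+\frac{\pi^2}{200}<0.85 .
\end{equation}
In particular, the affine map
\[
(\alpha_l,\beta_l)_{l=1}^k\longmapsto\bigl(v_l-R_l(0),\,-R_l'(0)\bigr)_{l=1}^k
\]
sends the compact convex set $\{|\alpha_l|\le1.2,\ |\beta_l|\le0.2\text{ for all }l\}$
into itself. By Brouwer's theorem it has a fixed point, which we take as our
coefficients. Since $B_l(0)=\alpha_l$ and $B_l'(0)=\beta_l$, property 1 holds.

\emph{Near a node.} By periodicity we may take the node to be $t_l$. Our choice of
coefficients means that $B_l(s)=(v_l-R_l(0)-R_l'(0)s)K(s)$. Adding $R_l(s)$, we obtain for
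$|s|\le1$
\begin{equation}\label{identity}
Q(t_l+s)=K(s)\,v_l+\bigl(1-K(s)\bigr)R_l(s)+K(s)\bigl[R_l(s)-R_l(0)-R_l'(0)s\bigr].
\end{equation}
The bracket is a Taylor remainder, of modulus at most $0.85\,s^2/2$. By \eqref{peak} and
\eqref{rest},
\[
|Q(t_l+s)|\le K(s)+(0.08+0.85)\bigl(1-K(s)\bigr)=1-0.07\bigl(1-K(s)\bigr)\le1-\frac{s^2}{60}.
\]

\emph{Away from the nodes.} Suppose $\rho(t)=1$, and list the nodes as
$\lambda_0,\lambda_1,\dots$ in order of distance from $t$. Then $|t-\lambda_j|\ge2j$,
because $\lambda_0,\dots,\lambda_j$ are at least $4$ apart and lie in an interval of length
$2|t-\lambda_j|$. Thus
\[
|Q(t)|\le\frac1{200}+0.8+0.3\bigl(\phi(2)+\phi(4)+\cdots\bigr)=0.955<1-\frac1{60},
\]
and property 2 is proved.

\emph{Energy.} By Parseval's identity and property 2,
\[
\norm{q-u}_2^2\le\frac{\norm{Q-U}_\infty}{n}\int_0^n|Q-U|
\le\frac{1.005}{n}\sum_{l=1}^k\int_\R|B_l|\le\frac{5k}{n}.\qedhere
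\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec:pfmain}

Write $e=\hat x-x^\star$. The following is the bound of~\cite{oh}, with one nonnegative
term retained for use in Theorem~\ref{support}.

\begin{lemma}\label{basic}
Let $q$ be a certificate for $x^\star$ and let
$D=\norm{\hat x}_\A-\re\langle q,\hat x\rangle$. Then $D\ge0$ and
\[
\norm{e}_2^2+\tau D\le\norm{w-\tau q}_2\,\norm{e}_2 .
\]
In particular, $\norm{e}_2\le\norm{w-\tau q}_2$.
\end{lemma}

\begin{proof}
We have $D\ge0$ by \eqref{facts}. Optimality in \eqref{ast} says that $y-\hat x=w-e$ is a
subgradient of $\tau\norm{\cdot}_\A$ at $\hat x$. Since
$\norm{x^\star}_\A\le\sum_l|c_l|=\langle q,x^\star\rangle$, it follows that
\[
\re\langle w-e,e\rangle\ge\tau\norm{\hat x}_\A-\tau\norm{x^\star}_\A
\ge\tau D+\tau\re\langle q,e\rangle .
\]
Rearrange and apply the Cauchy--Schwarz inequality.
\end{proof}

Suppose that $\norm{W}_\infty\le\tau/200$. Proposition~\ref{cert}, applied to $u=w/\tau$
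and $v_l=c_l/|c_l|$, provides a certificate $q$ for which
\begin{equation}\label{det}
\norm{e}_2^2\le\norm{w-\tau q}_2^2\le\frac{5k\tau^2}{n}.
\end{equation}
With our choice of $\tau$, this is \eqref{rate}.

It remains to bound the noise, which we do by the usual grid argument
(compare~\cite{btr}). Every real number is within $1/8$ of a multiple of $1/4$, and
$\pi/8<1/2$. So Bernstein's inequality gives, for any $z\in\C^n$,
\begin{equation}\label{grid}
\norm{Z}_\infty\le2\max_{0\le j<4n}|Z(j/4)| .
\end{equation}
Each $W(t)$ is a circularly symmetric Gaussian of variance $n\sigma^2$, so
$\Prob(|W(t)|>r)=e^{-r^2/(n\sigma^2)}$. A union bound with $r=\tau/400$ yields
\[
\Prob\bigl(\norm{W}_\infty>\tau/200\bigr)\le4n^{1-(\eta/400)^2},
\]
and Theorem~\ref{main} is proved.

\subsection{Proof of Theorem~\ref{support}}

The quantity $D$ is a Bregman divergence, and we use it to localize the frequencies as
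in~\cite{bo,adg}. We work on the same event and with the same $q$ as in \eqref{det}.
Lemma~\ref{basic} implies $\tau D\le\frac14\norm{w-\tau q}_2^2$. Together with property 2
and $\norm{\hat x}_\A=\sum_l|\hat c_l|$, this gives
\begin{equation}\label{loc}
\sum_l|\hat c_l|\,\rho(n\hat f_l)^2
\le60\sum_l|\hat c_l|\bigl(1-|Q(n\hat f_l)|\bigr)\le60D\le\frac{75k\tau}{n}.
\end{equation}
Parts (i) and (ii) follow, because $\rho(nf)^2\ge0.16^2>1/40$ on $F$ and
$\rho(nf)=n\,d(f,f_j)$ on $N_j$.

For (iii) we need a polynomial that singles out $f_j$, as in~\cite{fg1}. We obtain it by
averaging two certificates, as in~\cite{pkp}. Apply Proposition~\ref{cert} twice with $u=0$
and $v_j=1$, taking the remaining signs first all $+1$ and then all $-1$. The average $p$ of
the two vectors has $\norm{p}_2^2\le5k/n$ and $\norm{P}_\infty\le1$. Moreover $P(t_j)=1$,
$P(t_l)=0$ for $l\ne j$, and $P'$ vanishes at every node. Using Taylor's theorem with
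$|P''|\le\pi^2$ on the sets $N_l$, and $|P|\le1$ on $F$, we find that
$|P(nf)-\mathbf 1_{N_j}(f)|\le40\rho(nf)^2$ for all $f$. Since
$\langle e,p\rangle=\sum_l\hat c_l\overline{P(n\hat f_l)}-c_j$, the bounds \eqref{det} and
\eqref{loc} yield
\[
\Bigl|c_j-\sum_{\hat f_l\in N_j}\hat c_l\Bigr|
\le\norm{e}_2\norm{p}_2+40\sum_l|\hat c_l|\,\rho(n\hat f_l)^2\le\frac{3005\,k\tau}{n}.
\]
Thus (i)--(iii) hold with $C=3005$. Finally, (iii) gives
$\sum_{\hat f_l\in N_j}|\hat c_l|\ge|c_j|-\varepsilon$, and comparing this with (ii)
proves (iv).

\section{Conclusion and Open Questions}

The fast rate of AST follows from one deterministic fact: a small trigonometric polynomial
lies within squared distance $O(k/n)$ of a certificate. The same fact accounts for frequency
localization and for the minimax factor $\log(n/k)$.

We chose the constants for ease of checking, and the value of $\eta$ is far larger than one
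would use in practice. It would be useful to know whether Proposition~\ref{cert} holds, with
other constants, when $1/200$ is replaced by any number below $1$. We also have not tried to
reach the smaller separation $1.26/m$ of~\cite{fg2}, and do not know whether an equally short
construction exists there.

\appendix

\section{Proof of Lemma~\ref{bump}}\label{apx:bump}

The monotonicity of $K$ gives $|B|\le1.4$ for $|t|\le1$, and $|B|\le1.6\,K(1)=0.8$ for
$1\le|t|\le2$. For larger $|t|$, write
\[
B(t)=\frac{\sin\pi t}{\pi}\,h(t),\qquad h(t)=\frac{\alpha}{t(1-t^2)}+\frac{\beta}{1-t^2}.
\]
If $|t|\ge2$, then $|h|\le0.8\,\phi$, so $|B|\le0.3\,\phi\le0.1$. Since
$\int_2^\infty\phi=\frac12\log3<0.6$, we also get $\int_\R|B|\le2(1.4+0.8+0.18)<4.8$.

If $|t|\ge3$, the moduli of the two terms of $h$ sum to at most $H=0.6\,\phi(t)$. Each term is
a constant times a product of at most three factors of the form $1/t$ or $1/(t\pm1)$.
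Differentiating such a factor multiplies its modulus by at most $1/2$ and turns it into a
product of two such factors, up to sign. Hence $|h'|\le\frac32H$ and
$|h''|\le\frac32\cdot\frac42H=3H$. By the product rule and the Cauchy--Schwarz inequality,
\begin{align*}
|B'|&=\Bigl|h\cos\pi t+\frac{h'}{\pi}\sin\pi t\Bigr|\le H\sqrt{1+0.5^2}\le0.7\,\phi,\\
|B''|&=\Bigl|2h'\cos\pi t+\Bigl(\frac{h''}{\pi}-\pi h\Bigr)\sin\pi t\Bigr|
\le H\sqrt{3^2+4.1^2}\le3.2\,\phi .
\end{align*}

Finally, expanding $h$ in partial fractions shows that
\[
B(t)=\frac{\alpha-\beta}{2}\sinc(t+1)+\alpha\sinc(t)+\frac{\alpha+\beta}{2}\sinc(t-1),
\]
where $\sinc(t)=\frac{\sin\pi t}{\pi t}=\int_{-1/2}^{1/2}e^{i2\pi\xi t}\,d\xi$. So
$\widehat B$ vanishes outside $[-1/2,1/2]$.

\section{Proof of Theorem~\ref{sharp}}\label{apx:sharp}

With the smaller value of $\tau$, the noise may violate the hypothesis of
Proposition~\ref{cert}, but it is close to a vector that satisfies it. To show this we combine
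two classical Gaussian inequalities, as Rothvoss does in discrepancy theory~\cite{rothvoss}.
\v{S}id\'ak's inequality~\cite{sidak} states that centered, jointly Gaussian real variables
satisfy
\[
\Prob(|X_j|\le r\text{ for all }j)\ge\prod_j\Prob(|X_j|\le r).
\]
Maurey's form of Gaussian concentration~\cite{maurey} states that, for a standard real Gaussian
vector $g$ and a closed set $S$,
\[
\E\exp\bigl(\dist(g,S)^2/4\bigr)\le1/\Prob(g\in S).
\]

Let $r=\sigma\sqrt{n\log(n/k)}$, and let $S$ be the set of $z\in\C^n$ such that
$|\re Z(j/4)|\le r$ and $|\im Z(j/4)|\le r$ for $0\le j<4n$. The noise violates each of these
$8n$ constraints with probability at most $e^{-r^2/(n\sigma^2)}=k/n\le1/4$. Thus
$\Prob(w\in S)\ge(1-k/n)^{8n}\ge e^{-11k}$. Since $\sqrt2\,w/\sigma$ is a standard Gaussian
vector in $\R^{2n}$,
\begin{equation}\label{mgf}
\E\exp\bigl(\dist(w,S)^2/(2\sigma^2)\bigr)\le e^{11k}.
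\end{equation}

Let $z$ be the point of $S$ nearest to $w$. By \eqref{grid},
$\norm{Z}_\infty\le2\sqrt2\,r\le\tau/200$. Apply Proposition~\ref{cert} to $u=z/\tau$ and
$v_l=c_l/|c_l|$. Lemma~\ref{basic} then gives, for every realization of the noise,
\[
\norm{e}_2^2\le2\norm{w-z}_2^2+2\norm{z-\tau q}_2^2
\le2\dist(w,S)^2+10\eta^2\sigma^2k\log(n/k).
\]
By \eqref{mgf} and Jensen's inequality, $2\dist(w,S)^2$ has expectation at most $44\sigma^2k$.
By \eqref{mgf} and Markov's inequality, it is at most $44\sigma^2k+4\sigma^2\log(1/\delta)$ with
probability at least $1-\delta$. Since $44\le\eta^2\log(n/k)$, both claims follow.

\end{document}
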